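\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\ }
\newcommand{\result}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}\smallskip #1\smallskip\end{minipage}}\par\medskip}

\begin{document}
\title{Degeneracy and causality of nonlinear Ricci Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine, in every dimension $n\geq3$ and with no assumption on the Legendre map, which analytic Lagrangians $f(\Ric)=R+O(\Ric^2)$ have degenerate purely metric field equations and which have causal characteristics. Only $\varphi(R)+\beta R_{\mu\nu}R^{\mu\nu}$ is causal in the Jordan frame and, for $n\geq4$, only $\varphi(R)$ is causal in the Einstein frame, although at small curvature all the vacuum Palatini counterparts coincide with General Relativity.
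\end{abstract}

\section{Ten years further on}

It has been known since the late 1980s \cite{NGL,JK} that a Legendre transformation turns the fourth--order equations of a Lagrangian $f(R_{\mu\nu},g_{\mu\nu})\sqrt{|g|}$ into Einstein equations for a second metric $\tilde g$, coupled to the original metric $g$. In 2016 Magnano \cite{M} carried the transformation over to the Palatini variation and compared the two theories. He treated the functions of $R$ alone and the \emph{Ricci--regular} Lagrangians, whose Legendre map with respect to the full Ricci tensor is invertible. In the second case the two Einstein--frame actions differ by a single term, present only in the purely metric theory, which he read as the kinetic term of a scalar and of a spin--two field.

A comparison of actions leaves several things undecided. It does not say whether the extra kinetic term is degenerate, nor whether the extra fields respect the light cone of $g$, that of $\tilde g$, or neither. It is also silent on Lagrangians which belong to neither class, and on those, such as $R+\tr\Ric^3$, whose Legendre map is singular at flat space.

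On degeneracy the following is known. In dimension four a generic Lagrangian has eight degrees of freedom, a special quadratic one has seven, and a nonlinear function of $R$ has three \cite{Stelle,HOW,MS,MMS}. Curvature Lagrangians whose kinetic matrix has rank zero or one were studied in \cite{CNCL}. From a limit of bimetric gravity, Paulos and Tolley \cite{PT} obtained a family of theories without the scalar mode. It contains New Massive Gravity \cite{BHT} and its Born--Infeld extension \cite{GST} (see \cite{KT} for a recent study). They expected, without proving it, that certain polynomial extensions would keep the scalar. A related classification exists for the potentials of massive gravity \cite{CNP}.

On propagation, the characteristics of $f(R)$ gravity and of quadratic gravity are known to be null \cite{Noakes,McS,AS}. Non--null characteristics have been found for particular higher--curvature terms on particular backgrounds \cite{BCDO,AS}, as they have for other interacting fields of higher spin \cite{VZ,DW}. We know of no answer to either question for the whole class of Ricci Lagrangians.

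Call $f$ a \emph{weak--field Lagrangian} if it is analytic at zero curvature and $f=R+O(\Ric^2)$. For these, in dimension $n\geq3$, we shall prove that
\begin{description}
\item[(i)] the fourth--order equations are degenerate if and only if $f$ is a function of $R$ or belongs to the Paulos--Tolley family;
\item[(ii)] the characteristics are causal with respect to $g$ on all vacuum solutions if and only if $f=\varphi(R)+\beta R_{\mu\nu}R^{\mu\nu}$ with $\beta$ constant; every other Lagrangian, degenerate or not, has a superluminal or non--real speed at arbitrarily small curvature;
\item[(iii)] for $n\geq4$, they are causal with respect to $\tilde g$ if and only if $f=\varphi(R)$.
\end{description}
We also find all degenerate Ricci--regular Lagrangians near a Ricci tensor with distinct real eigenvalues, where a second family appears. For nondegenerate Lagrangians, the classification in (ii) does not need analyticity at flat space.

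The main idea behind (ii) is that a function of the invariants of the Ricci tensor does not know which eigenvector is timelike. Exchanging the timelike eigenvalue with a spacelike one turns a propagation speed $c$ into $1/c$, so a theory with no waves faster than light cannot have slower ones in that direction either.

\section{Purely metric theories: the kinetic rank}

The signature is $(-,+,\dots,+)$. We identify symmetric tensors with $g$--symmetric endomorphisms, and write $k\odot\xi=\frac12(k\otimes\xi+\xi\otimes k)$ and $s=g^{\mu\nu}k_\mu k_\nu$. Since $n\geq3$, the Einstein tensor $G$ determines the Ricci tensor, and we may put
\begin{equation}
L=f\sqrt{|g|}=\bigl(R+F(G)\bigr)\sqrt{|g|},\qquad F=\Phi(\tau_1,\dots,\tau_n),\quad \tau_j=\tr G^j .
\end{equation}
We assume that $\Phi$ is real analytic on a connected open set $\Omega$. In the weak--field case $\Omega$ is a small ball about the origin and $F=O(G^2)$.

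Let $\He$ be the Hessian of $F$ at $G$, a quadratic form on symmetric tensors. Ricci--regularity means that $\He$ is invertible. Let $\gamma_k$ be the symbol of the linearized Einstein tensor, so that $\gamma_kh$ is the trace reverse of
\begin{equation}
k\odot\bigl(hk-\tfrac12k\tr h\bigr)-\tfrac12 s\,h .\label{ric}
\end{equation}
The only term with four derivatives in the second variation of $L$ comes from $\He(\delta G,\delta G)$. The principal symbol of the field equations is therefore
\begin{equation}
\mathcal P_k(h,h)=\He(\gamma_kh,\gamma_kh).\label{symb}
\end{equation}
If $s\neq0$, each $h$ is the sum of a pure gauge term $k\odot\xi$, which $\gamma_k$ annihilates, and an element of
$$
T_k=\{X: Xk=0\},\qquad \dim T_k=N=\tfrac12n(n-1).
$$
On $T_k$ one has $\gamma_kh=-\frac s2(h-\Pi\tr h)$, where $\Pi$ is the projector orthogonal to $k$. This is an automorphism of $T_k$. Hence \emph{for $s\neq0$ the rank of $\mathcal P_k$ is the rank of $\He$ on $T_k$}.

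We allow $k$ to be complex, and denote by $\rho(G)\leq N$ the largest rank of $\mathcal P_k$. It is the rank of the matrix multiplying the fourth time derivatives, for a generic choice of time. A covector $k\neq0$ is \emph{characteristic} if the rank of $\mathcal P_k$ is less than $\rho(G)$.

Suppose now that $G$ is diagonal in an orthonormal frame, with eigenvalues $\lambda=(\lambda_0,\dots,\lambda_{n-1})$, the first belonging to the timelike vector. Then $F$ is a symmetric function of $\lambda$. Subscripts on $F$ denote partial derivatives, and eigenvalue labels are never summed implicitly. Multiplying the timelike vector by $\sqrt{-1}$ we obtain a frame $\bfe_\mu$ in which the metric is the unit matrix. Second--order perturbation theory for eigenvalues gives the standard formula \cite{LS}
\begin{equation}
\He(X,X)=\sum_{\mu,\nu}F_{\mu\nu}X_{\mu\mu}X_{\nu\nu}+2\sum_{\mu<\nu}w_{\mu\nu}X_{\mu\nu}^2,
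\qquad w_{\mu\nu}=\frac{F_\mu-F_\nu}{\lambda_\mu-\lambda_\nu},\label{hess}
\end{equation}
where $w_{\mu\nu}$ extends analytically to coincident eigenvalues. In this frame all indices play the same role. In particular, $\rho(G)$ is unchanged by permutations of $\lambda$.

Fix a connected open set $\Lambda$ of values of $\lambda$; in the weak--field case it is a small ball about $0$. Outside a proper analytic subset of $\Lambda$, $\rho(G)$ takes its largest value $\rho$, which we call the \emph{kinetic rank}. The Lagrangian is \emph{degenerate} if $\rho<N$.

Let us find the degenerate Lagrangians for which no $w_{\mu\nu}$ vanishes identically. We may work on a small ball in $\Lambda$ where the $\lambda_\mu$ are distinct, all $w_{\mu\nu}$ are nonzero, and the matrix $(F_{\mu\nu})$ has constant rank $r$.

\step{A singular Legendre map prevents degeneracy.}
Suppose $r<n$. Choose a set $J$ of $r$ indices on which the principal submatrix of $(F_{\mu\nu})$ is invertible, and let $I\neq\emptyset$ be its complement. Take $k$ generic among the covectors supported in $I$. With $i,j\in I$ and $a,b\in J$, formula (\ref{hess}) splits $T_k$ into the following $\He$--orthogonal parts.

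The entries $X_{ab}$, $a<b$, are free and carry the nondegenerate form $2\sum w_{ab}X_{ab}^2$.

For each $a$, the entries $X_{ia}$ obey $\sum_ik_iX_{ia}=0$ and carry the form $2\sum_iw_{ia}X_{ia}^2$. It is nondegenerate on this hyperplane because $\sum_ik_i^2/w_{ia}\neq0$.

Finally, the $X_{ij}$ with $i<j$ and the $X_{aa}$ are free, and $Xk=0$ determines the $X_{ii}$ from the $X_{ij}$. The Schur complement of $(F_{ab})$ in $(F_{\mu\nu})$ vanishes. After shifting each $X_{aa}$ by a combination of the $X_{ii}$, the form thus becomes $\sum F_{ab}X_{aa}X_{bb}+2\sum_{i<j} w_{ij}X_{ij}^2$, which is nondegenerate.

Hence $\rho=N$. A degenerate Lagrangian of the kind considered must therefore be Ricci--regular on our ball.

\step{The Legendre transform.}
We can then introduce $S=\partial F/\partial G$, with eigenvalues $\sigma_\mu=F_\mu$, and $U(S)=\tr(SG)-F$. The equivalent Helmholtz Lagrangian is
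\begin{equation}
L_H=\bigl(R+\tr(SG)-U(S)\bigr)\sqrt{|g|}.\label{LH}
\end{equation}
One has $\lambda_\mu=U_\mu$, and $\He^{-1}$ is given by (\ref{hess}) with $F_{\mu\nu}$ and $w_{\mu\nu}$ replaced by $U_{\mu\nu}$ and
$$
v_{\mu\nu}=\frac1{w_{\mu\nu}}=\frac{U_\mu-U_\nu}{\sigma_\mu-\sigma_\nu}.
$$
An invertible form is degenerate on a subspace exactly when its inverse is degenerate on the annihilator. The annihilator of $T_k$ consists of the tensors $k\odot\xi$. So $\rho<N$ if and only if the following form in $\xi$ is degenerate for all $k$ and $\sigma$:
\begin{equation}
M_k(\xi,\xi)=\sum_{\mu,\nu}U_{\mu\nu}k_\mu\xi_\mu k_\nu\xi_\nu+\frac12\sum_{\mu<\nu}v_{\mu\nu}(k_\mu\xi_\nu+k_\nu\xi_\mu)^2 .\label{M}
\end{equation}
This has the structure of the acoustic tensor of an isotropic elastic body, and as in elasticity we test it along the principal axes and planes.

For $k=\bfe_0$ the matrix of $M_k$ is diagonal, with entries $U_{00}$ and $\frac12v_{0\nu}\neq0$. Thus $U_{00}=0$. The same holds for every index, so $U$ is a polynomial of degree at most one in each $\sigma_\mu$.

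For $k=(k_0,k_1,0,\dots,0)$ one then finds
$$
\det M_k=-k_0^2k_1^2\,U_{01}(U_{01}+v_{01})\prod_{a\geq2}\tfrac12\bigl(v_{0a}k_0^2+v_{1a}k_1^2\bigr).
$$
Write $U=A+B\sigma_0+B'\sigma_1+C\sigma_0\sigma_1$, with coefficients polynomial in the other variables. Then $U_{01}=C$ and $U_{01}+v_{01}=(B-B')/(\sigma_0-\sigma_1)$. Consequently, for each pair of indices, either $U_{\mu\nu}\equiv0$ or $U$ is invariant under $\sigma_\mu\leftrightarrow\sigma_\nu$. The latter property is an equivalence relation, whose classes we call blocks. So $U$ is a sum of polynomials, one for each block. Each is a linear combination of the elementary symmetric polynomials $e_j$ in the variables of that block. No block consists of a single index, since $(U_{\mu\nu})$ would then have a zero row.

There cannot be three blocks. If $0,1,2$ lie in different blocks, take $k$ generic and supported on these indices. The first sum in (\ref{M}) vanishes, and each $\xi_a^2$ with $a\geq3$ has a nonzero coefficient. The three linear forms $k_\mu\xi_\nu+k_\nu\xi_\mu$, $\mu<\nu\leq2$, have determinant $\pm2k_0k_1k_2$. Hence $M_k$ would be nondegenerate.

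Conversely, suppose there are one or two blocks. Put $\xi_\mu=k_\mu$ on the first and $\xi_\mu=-k_\mu$ on the second. Then $k_\mu\xi_\nu+k_\nu\xi_\mu=0$ for indices in different blocks. Within a block $v_{\mu\nu}=-U_{\mu\nu}$, so for any $\xi'$ the block contributes to $M_k(\xi,\xi')$ the amount
$$
\pm\Bigl[\sum_{\mu\neq\nu}U_{\mu\nu}k_\mu^2k_\nu\xi'_\nu-\sum_{\mu<\nu}U_{\mu\nu}k_\mu k_\nu(k_\mu\xi'_\nu+k_\nu\xi'_\mu)\Bigr]=0 .
$$
Thus $M_k$ is always degenerate.

\step{Weak--field Lagrangians.}
If one $w_{\mu\nu}$ vanishes identically near $\lambda=0$, then by symmetry all do. In that case $F$ depends only on $\tau_1$, the form $\He$ is a multiple of $(\tr X)^2$, and $\rho\leq1$.

Otherwise, if $\rho<N$, we have just found a polynomial $U$ such that
$$
\nabla U(\nabla F(\lambda))=\lambda,\qquad U(\nabla F(\lambda))=\lambda\cdot\nabla F(\lambda)-F(\lambda)
$$
on an open set. By analyticity these identities hold on all of $\Lambda$. The first shows that $\nabla F$ is invertible at $0$, and the second then shows that $U$ is fully symmetric and $O(\sigma^2)$. Therefore
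\begin{equation}
U=\sum_{j=2}^n\beta_j\,e_j(\sigma_0,\dots,\sigma_{n-1}),\qquad\beta_2\neq0 .\label{PT}
\end{equation}
With this potential, (\ref{LH}) is the action (2.16) of \cite{PT} without cosmological term. At $G=0$ its Hessian is $\He=\beta_2^{-1}\bigl[(\tr X)^2/(n-1)-\tr X^2\bigr]$, whose kernel on $T_k$ is spanned by $\Pi$. By semicontinuity of the rank, $\rho(G)=N-1$ for all small $\lambda$. We have proved:

\result{{\bf Theorem 1.} (a) A weak--field Lagrangian has kinetic rank $0$ if $f=R$, rank $1$ if $f$ is a nonlinear function of $R$, rank $N-1$ if its Legendre transform is (\ref{PT}), and rank $N$ in every other case.

\smallskip
(b) An analytic Lagrangian which is Ricci--regular at a point with distinct real eigenvalues is degenerate near that point if and only if the $\sigma_\mu$ can be divided into one or two blocks, each with at least two elements, so that $U$ is a linear combination of the elementary symmetric polynomials of the separate blocks.}

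An example with two blocks, for $n=4$, is $F=b\lambda_{(1)}\lambda_{(2)}+b'\lambda_{(3)}\lambda_{(4)}$, where $bb'\neq0$ and the eigenvalues are taken in increasing order.

Theorem 1 also settles the polynomial case. Restrict (\ref{PT}) to the line where all $\sigma_\mu$ equal $\sigma$. There all $\lambda_\mu$ equal $\sum_j\binom{n-1}{j-1}\beta_j\sigma^{j-1}$. If $F$ is a polynomial, this polynomial in $\sigma$ has a polynomial inverse, so it is linear. Constant and linear terms in $f$ do not affect $\He$. Hence \emph{every polynomial Ricci Lagrangian of degree at least three, other than a function of $R$, has maximal kinetic rank}. This confirms, for the kinetic matrix, the expectation in \cite[Sect.~5]{PT}.

\section{Purely metric theories: the light cones}

We say that the equations are \emph{causal} at a point if no covector $\xi+\sqrt{-1}\,\eta$, with $\xi$ real and $\eta$ real and timelike, is characteristic there. By homogeneity this excludes real timelike characteristic covectors, that is, superluminal wave fronts. It also excludes non--real frequencies at real wave vector. For $\rho(G)=N$ it is the usual requirement that the characteristic equation, with the gauge directions removed (cf.~\cite{Reall,AS}), be hyperbolic with respect to every timelike covector. In this section ``timelike'' refers to $g$.

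The Lagrangians $\varphi(R)+\beta R_{\mu\nu}R^{\mu\nu}$ are those with
\begin{equation}
F=\psi(\tau_1)+\beta\tau_2 .\label{good}
\end{equation}
Their Hessian $2\beta\tr X^2+\psi''(\tr X)^2$ is invariant under the complex orthogonal group, so its rank on $T_k$ is the same for all $k$ with $s\neq0$. The covectors in our definition all have $s\neq0$. These theories are therefore causal everywhere. We prove the converse first for $\rho=N$, and then for the family (\ref{PT}).

\step{Waves along a principal direction.}
Let $k=(k_0,k_1,0,\dots,0)$ and put $x=k_0^2$, $y=k_1^2$, $u=(k_1,-k_0,0,\dots,0)$. The indices $a,b$ run from $2$ to $n-1$. By (\ref{hess}), $T_k$ is the $\He$--orthogonal sum of the lines spanned by $u\odot\bfe_a$, the lines spanned by $\bfe_a\odot\bfe_b$ with $a<b$, and the space spanned by $u\otimes u$ and the $\bfe_a\otimes\bfe_a$. Let $D(x,y)$, a quadratic form, be the determinant of $\He$ on this last space in the basis indicated. Up to a numerical factor, the determinant on $T_k$ is the form of degree $n$
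\begin{equation}
\Delta_\lambda(x,y)=D(x,y)\prod_a(w_{1a}x+w_{0a}y)\prod_{a<b}w_{ab}.\label{Delta}
\end{equation}
A wave of speed $c$ along $\bfe_1$ has $x=-c^2y$. In particular, the polarization $u\odot\bfe_a$ travels with
\begin{equation}
c^2=w_{0a}/w_{1a}.\label{speed}
\end{equation}
For instance, $f=R+\beta\tr\Ric^2+\beta'\tr\Ric^3$ has $w_{\mu\nu}=2\beta+3\beta'(r_\mu+r_\nu)$, where $r_\mu$ are the Ricci eigenvalues.

If $\lambda'$ is obtained from $\lambda$ by exchanging $\lambda_0$ and $\lambda_1$, the symmetry of $F$ gives the reciprocity law
\begin{equation}
\Delta_{\lambda'}(x,y)=\Delta_\lambda(y,x).\label{recip}
\end{equation}

\step{Maximal rank: the algebraic part.}
Let $W$ be a nonempty open set of values of $\lambda$, invariant under permutations, on which the $\lambda_\mu$ are distinct and $\rho(G)=N$. Suppose the equations are causal throughout $W$. We claim that (\ref{good}) follows.

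Causality requires that $\Delta_\lambda(1,0)\neq0$ and that all roots of $\Delta_\lambda(x,1)$ lie in $[-1,0]$. Thus $\Delta_\lambda$ is a nonzero multiple of $\prod_j(x+c_j^2y)$, with $0\leq c_j^2\leq1$. By (\ref{recip}), the same requirement at $\lambda'$ gives $c_j\neq0$ and $c_j^{-2}\leq1$. Hence, on $W$,
\begin{equation}
\Delta_\lambda(x,y)=\Delta_\lambda(1,0)\,(x+y)^n\not\equiv0 .\label{lum}
\end{equation}
Comparison with (\ref{Delta}) yields $w_{0a}=w_{1a}\neq0$. Since the indices can be permuted and $n\geq3$, all $w_{\mu\nu}$ equal one function $w\neq0$. Then $F_\mu-w\lambda_\mu$ is independent of $\mu$, so $dF$ is a combination of $d\tau_1$ and $d\tau_2$. The $\tau_j$ are local coordinates on $W$, and so $\Phi$ depends only on $\tau_1$ and $\tau_2$. It follows that
$$
\He(X,X)=w\bigl[\tr X^2+A(\tr X)^2+2B\tr X\tr(GX)+C(\tr GX)^2\bigr],
$$
where $w=2\Phi_2$, $wA=\Phi_{11}$, $wB=2\Phi_{12}$ and $wC=4\Phi_{22}$.

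The $n-1$ tensors $u\otimes u/s$ and $\bfe_a\otimes\bfe_a$ are orthonormal for $\tr X^2$ and have unit trace. On them $\tr GX$ takes the values $\zeta=(\lambda_1x+\lambda_0y)/(x+y)$ and $\lambda_a$. Put $m_j=\zeta^j+\sum_a\lambda_a^j$. The matrix of $\He/w$ in this basis differs from the unit matrix by a term of rank at most two, and its determinant is
$$
\frac{D}{w^{n-1}s^2}=1+(n-1)A+2Bm_1+Cm_2+(AC-B^2)\bigl[(n-1)m_2-m_1^2\bigr].
$$
By (\ref{lum}) the left side does not depend on $x/y$, whereas $\zeta$ does, because $\lambda_0\neq\lambda_1$. The coefficients of $\zeta^2$ and $\zeta$ must vanish:
$$
C+(n-2)(AC-B^2)=0,\qquad B=(AC-B^2)(\tau_1-\lambda_0-\lambda_1).
$$
Now $A,B,C$ are symmetric in $\lambda$, so the second equation also holds with $\lambda_1$ replaced by $\lambda_2\neq\lambda_1$. This forces $AC-B^2=0$, and then $B=C=0$. Thus $\Phi_2$ is constant and $\Phi_j=0$ for $j\geq3$ on an open subset of $\Omega$, hence on $\Omega$. This proves the claim.

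So if (\ref{good}) fails, every such $W$ contains a value of $\lambda$ at which causality fails. It remains to see that the field equations do not forbid this value.

\step{Maximal rank: existence of the backgrounds.}
We show that \emph{every second--order jet of a metric with $\rho(G)=N$ is the jet of a local analytic vacuum solution}. We use Goldschmidt's form of the Cartan--K\"ahler theorem \cite{Gold}. An analytic differential equation is formally integrable if each of its prolongations projects onto the preceding one and the prolonged symbols have constant rank. Such an equation has a local analytic solution through each jet that satisfies it.

Freeze the coefficients of (\ref{symb}) at the given jet, placed at the origin of coordinates. Let $\mathcal V_j$ be the space of symmetric tensors whose components are homogeneous polynomials of degree $j$. We first check that the image of $\mathcal P_\partial:\mathcal V_{j+4}\to\mathcal V_j$ is the kernel of the flat divergence. Under transposition $\partial$ becomes multiplication by $k$. The assertion is thus that a homogeneous polynomial tensor $h(k)$ of degree $j$ satisfies $\mathcal P_kh(k)\equiv0$ exactly when $h=k\odot\xi(k)$ with $\xi$ polynomial.

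One implication is gauge invariance. For the other, $\rho(G)=N$ gives $h=k\odot\xi(k)$ for generic $k$. The map $\xi\mapsto k\odot\xi$ is injective for every complex $k\neq0$, so this representation extends to $\mathbb C^n\setminus\{0\}$ with $\xi$ holomorphic. By Hartogs' theorem $\xi$ is entire, and being homogeneous it is a polynomial.

Let now a metric be given whose Euler--Lagrange tensor $\mathcal E$ has no Taylor terms of degree less than $j$; for $j=0$ this is no condition. The identity $\nabla_\mu\mathcal E^{\mu\nu}\equiv0$ shows that the term $\mathcal E_j$ of degree $j$ has zero flat divergence. Adding $h\in\mathcal V_{j+4}$ to the metric changes $\mathcal E_j$ by $\mathcal P_\partial h$ and leaves the lower terms alone. So $\mathcal E_j$ can be cancelled, and the admissible $h$ form an affine space whose dimension depends only on $j$ and $n$. This is formal integrability over the open set of jets with $\rho(G)=N$, and the assertion follows.

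For a weak--field Lagrangian with $\rho=N$, the set $W$ can be taken arbitrarily close to $0$, and the Weyl tensor of the jet can be taken to vanish. Causality then fails at arbitrarily small Riemann curvature, unless (\ref{good}) holds.

\step{The degenerate family: existence of the backgrounds.}
For the potentials (\ref{PT}) there are further constraints and the previous argument does not apply. We construct solutions of the form
$$
g=-\ell(t)^2dt^2+\sum_{i=1}^{n-1}e^{2\alpha_i(t)}(dx^i)^2,\qquad S=\mathrm{diag}\bigl(\sigma_\mu(t)\bigr).
$$
The off--diagonal field equations hold by reflection symmetry, and the diagonal ones are those of the restricted Lagrangian. Put $H_i=\dot\alpha_i$, $\theta=\sum H_i$ and $V=\exp\sum\alpha_i$; Latin indices are now spatial. For $\ell=1$,
$$
\lambda_0=-e_2(H),\qquad \lambda_i=-\sum_{j\neq i}(\dot H_j+H_j^2)-e_2(H_j:j\neq i).
$$
Up to a total derivative, (\ref{LH}) becomes $V(K/\ell-\ell U)$, where
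$$
K=\sum_i\dot\sigma_i(\theta-H_i)+\chi\,e_2(H),\qquad\chi=\sum_i\sigma_i-\sigma_0-2 .
$$
We vary, set $\ell=1$, and introduce $p_i=\dot\sigma_i+\chi H_i$. The result consists of the evolution equations
\begin{equation}
\lambda_i=U_i,\qquad\dot\sigma_i=p_i-\chi H_i,\qquad\dot p_i=-\theta p_i+\frac{K-U}{n-2}\label{evol}
\end{equation}
and of the constraints, due to $\sigma_0$ and $\ell$,
\begin{equation}
Z\equiv e_2(H)+U_0=0,\qquad K+U=0 .\label{constr}
\end{equation}
Equations (\ref{evol}) give the derivative of $z=(\sigma_i,H_i,p_i)$ as a polynomial in $(z,\sigma_0)$ which vanishes at the origin.

The function $Z$ does not contain $\sigma_0$, because $U_{00}=0$. From the Bianchi identity $\dot\lambda_0+\sum H_i(\lambda_0-\lambda_i)=0$, its derivative along (\ref{evol}) is
$$
Z'=-\theta e_2(H)-\sum_iH_iU_i+\sum_iU_{0i}(p_i-\chi H_i).
$$
Here too $\sigma_0$ cancels, and $Z'=\beta_2\sum q_i+O(|z|^2)$ with $q_i=p_i+2H_i$. To first order $\dot p_i=0$ and $(n-2)\dot\theta=-\sum U_i$. The derivative of $Z'$ is therefore
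$$
Z''=-2\beta_2^2\Bigl(\frac{n-1}{n-2}\,\sigma_0+\sum_i\sigma_i\Bigr)+O(|z|^2+\sigma_0^2).
$$
We solve $Z''=0$ for $\sigma_0=\sigma_0(z)$ near the origin, which closes the system (\ref{evol}). If $Z=Z'=0$ initially, then $Z$ vanishes along the solution. The energy identity $\frac{d}{dt}[V(K+U)]=V\dot\sigma_0Z$ then preserves the second constraint.

To find initial data, put $z=\varepsilon\hat z$. The functions $Z/\varepsilon$, $Z'/\varepsilon$ and $(K+U)/\varepsilon^2$ are analytic in $(\varepsilon,\hat z)$. At $\varepsilon=0$ their vanishing amounts to
$$
\sum\hat\sigma_i=0,\quad\sum\hat q_i=0,\quad\sum\hat q_i(\hat\theta-\hat H_i)=2e_2(\hat H)-\beta_2e_2(\hat\sigma_1,\dots,\hat\sigma_{n-1}).
$$
Choose any $\hat\sigma_i$ with zero sum, and any $\hat H_i$ with $\hat H_1\neq\hat H_2$. The last two equations can be solved for $\hat q_1,\hat q_2$, and the Jacobian of the three functions with respect to $(\hat\sigma_2,\hat q_1,\hat q_2)$ is invertible. The implicit function theorem gives, for all small $\varepsilon$, exact local vacuum solutions such that at $t=0$ the curvature is $O(\varepsilon)$ and
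\begin{equation}
\sigma_i=\varepsilon\hat\sigma_i+O(\varepsilon^2),\qquad\sigma_0=O(\varepsilon^2).\label{data}
\end{equation}

\step{The degenerate family: superluminal waves.}
If $\beta_j=0$ for all $j\geq3$, the Lagrangian is quadratic and of the form (\ref{good}). Otherwise let $d\geq3$ be the first index with $\beta_d\neq0$. We have $w_{\mu\nu}=-1/U_{\mu\nu}$ and $U_{12}-U_{02}=(\sigma_0-\sigma_1)U_{012}$. On the solutions (\ref{data}), the speed (\ref{speed}) for $a=2$ is thus given by
$$
c^2=\frac{U_{12}}{U_{02}}=1-\varepsilon^{d-2}\,\frac{\beta_d}{\beta_2}\,\hat\sigma_1\,e_{d-3}(\hat\sigma_3,\dots,\hat\sigma_{n-1})+O(\varepsilon^{d-1}),
$$
with $e_0=1$. Take $\hat\sigma_3=\dots=\hat\sigma_{n-1}=1$ and $\hat\sigma_1=-\beta_2\beta_d$, and adjust $\hat\sigma_2$ so that the sum vanishes. Then $c>1$ for small $\varepsilon>0$.

The corresponding timelike covector is characteristic. Indeed, degeneracy and (\ref{Delta}) imply $D\equiv0$, which accounts for one null direction of $\He$ on $T_k$. The tensor $u\odot\bfe_2$ is a second one. The rank is at most $N-2$, while $\rho(G)=N-1$.

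The extra constraints do not remove this wave. Replace $dx^2$ by $dx^2+A_0dt+A_1dx^1$, with $A_0,A_1$ small functions of $(t,x^1)$. Reflection symmetry decouples this perturbation from all others in the linearized equations. By invariance under $x^2\mapsto x^2+\phi(t,x^1)$, its quadratic Lagrangian depends only on $E=\partial_tA_1-\partial_1A_0$. By (\ref{symb}), the highest terms are a positive function of $t$ times
$$
w_{12}(\partial_tE)^2-w_{02}\,e^{-2\alpha_1}(\partial_1E)^2 .
$$
Every solution of the resulting scalar wave equation, whose speed is $c$, gives a solution of the full linearized equations.

By Theorem 1 there are no other weak--field cases, and we conclude:

\result{{\bf Theorem 2.} A weak--field Lagrangian is causal on all its vacuum solutions if and only if
$$f=\varphi(R)+\beta R_{\mu\nu}R^{\mu\nu},\qquad\beta\ \text{constant}.$$
Otherwise there are vacuum solutions with a superluminal or non--real characteristic speed at a point where the curvature is as small as desired.

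\smallskip
The same equivalence holds, with $\varphi$ defined locally, for every analytic $\Phi$ on a connected domain such that $\rho(G)=N$ for some diagonal $G$.}

In particular, the Born--Infeld Lagrangians $\sqrt{\det(1+\kappa\Ric)}-1$ of \cite{DG} and, for $n=3$, $\sqrt{\det(1+\kappa G)}-1$ of \cite{GST} are not causal, for either sign of $\kappa$. Our criterion concerns wave fronts on curved vacuum solutions, and is distinct from the Shapiro time--delay test applied to three--dimensional theories in \cite{EGG}.

\section{Metric--affine (Palatini) theories and the two frames}

The Einstein--frame metric of \cite{NGL,M} is defined by $\tilde g^{\mu\nu}\sqrt{|\tilde g|}=\partial L/\partial R_{\mu\nu}$. In our variables,
\begin{equation}
\tilde g^{\mu\nu}\sqrt{|\tilde g|}=\bigl(g^{\mu\nu}+S^{\mu\nu}-\tfrac12g^{\mu\nu}\tr S\bigr)\sqrt{|g|},\label{gt}
\end{equation}
which is Lorentzian at small curvature. For Ricci--regular $f$, the result of \cite{M} is that the Palatini theory has the Lagrangian $\tilde R\sqrt{|\tilde g|}-U\sqrt{|g|}$. The purely metric theory has the same Lagrangian plus a term quadratic in $\tilde\nabla g$.

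The Palatini side of the comparison is well known \cite{Bor,AOR}, and we recall the argument. Let $\mathcal R$ be the symmetrized Ricci tensor of an independent torsion--free connection. Variation of $g$ gives, in vacuum, the algebraic equation $(\partial f/\partial\mathcal R)\,\mathcal R-\frac12f\cdot1=0$. For a weak--field Lagrangian its linearization at $\mathcal R=0$ is trace reversal, which is invertible. So $\mathcal R=0$ is the only small solution. Then $\tilde g=g$, and the other field equation makes the connection that of Levi--Civita. All weak--field Lagrangians thus give the Ricci--flat metrics, and the choice of frame is immaterial.

In the purely metric theory, one might hope to escape Theorem 2 by declaring $\tilde g$ to be the physical metric. For $n\geq4$ this makes matters worse. Let $f$ be a weak--field Lagrangian which is not a function of $R$. If $s=0$, (\ref{ric}) is of the form $k\odot\xi$, so the rank of $\mathcal P_k$ is at most $n<N-1$. Hence, wherever $\rho(G)\geq N-1$, \emph{every null covector of $g$ is characteristic}.

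Consider the null covector with components $(1,1,0,\dots,0)$ in the real orthonormal frame. By (\ref{gt}), its square with respect to $\tilde g$ is a positive multiple of $\sigma_1-\sigma_0$. If $\rho=N-1$, we make this negative by choosing $\varepsilon\hat\sigma_1<0$ in (\ref{data}). If $\rho=N$, there are arbitrarily small $\lambda$ with $\rho(G)=N$ and $\sigma_1-\sigma_0=w_{01}(\lambda_1-\lambda_0)\neq0$. Exchanging $\lambda_0$ and $\lambda_1$ if necessary makes the sign negative, and we have shown that this value occurs on a vacuum solution. In both cases a characteristic covector is timelike for $\tilde g$. For $f=\varphi(R)$, on the other hand, the two metrics are conformal and the two notions of causality agree.

\result{{\bf Theorem 3.} For $n\geq4$, a purely metric weak--field theory is causal with respect to $\tilde g$, on all vacuum solutions of small curvature, if and only if $f=\varphi(R)$.}

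For $n=4$, in vacuum and at small curvature, the complete comparison is as follows:

\result{\begin{center}
{\bf Purely metric:}\\[6pt]
{\small
\begin{tabular}{lccc}
Lagrangian & kinetic rank & causal for $g$ & causal for $\tilde g$\\ \hline
$R$ & 0 & yes & yes\\
nonlinear $\varphi(R)$ & 1 & yes & yes\\
$R+\beta(R_{\mu\nu}R^{\mu\nu}-\frac13R^2)$, $\beta\neq0$ & 5 & yes & no\\
other potentials (\ref{PT}) & 5 & no & no\\
other $\varphi(R)+\beta R_{\mu\nu}R^{\mu\nu}$ & 6 & yes & no\\
all remaining $f$ & 6 & no & no
\end{tabular}}
\end{center}
\hrule
\begin{center}
{\bf Palatini:}\\[6pt]
General Relativity, with $\tilde g=g$, for every row.
\end{center}}

The single term which separates the two variational principles thus carries all the differences in the table. As soon as it involves a spin--two field, the vacuum equations themselves rule out the light cone of $\tilde g$ as the limit of propagation. They rule out that of $g$ as well, unless the spin--two field enters through a constant multiple of $R_{\mu\nu}R^{\mu\nu}$.

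These statements have three limits. First, we have taken the fourth--order equations as exact; in an effective theory the offending waves may lie beyond the cutoff. Second, ``yes'' in the table refers to the characteristics of the fourth--order symbol. It is not a theorem on the Cauchy problem, for which lower--order terms and multiple characteristics also matter (see \cite{Noakes,TAB}). Third, we have not decided causality for degenerate Lagrangians outside the weak--field class, such as the two--block family of Theorem 1.

\end{document}
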